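\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\kk}{{\bf k}}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\vp}{v_\parallel}
\newcommand{\kp}{k_\parallel}
\allowdisplaybreaks

\begin{document}

\title{Hydrodynamic modes of a dilute Bose condensate beyond second order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the six hydrodynamic modes of the linearized kinetic equations of a dilute Bose-Einstein condensate. For the model of Reichl and Gust, we prove that the perturbation series in the wave number $q$ converge. The spectral gap responsible for this is of exact order $(na^3)^{3/4}$, so it is small compared with the collision rate in the dilute limit. For the collision operator that survives in this limit, with the Galilean invariant coupling to the condensate, we compute every mode through a term $q^4\log(1/q)$. Its coefficient is explicit and positive, and the error bound is uniform in time. Only first sound is an isolated eigenvalue, and the decay at long times is not exponential.
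\end{abstract}

\tableofcontents

\section{Introduction}

Below the condensation temperature, a dilute Bose gas behaves as a mixture of a superfluid and a gas of Bogoliubov excitations, or bogolons. At long wavelength it supports two pairs of sound waves and two shear modes. The speeds and lifetimes of these six modes are among the most direct predictions of kinetic theory.

The kinetic description of a superfluid goes back to Landau and Khalatnikov \cite{Kh}. For the dilute gas, Kirkpatrick and Dorfman \cite{KD} derived collision integrals and transport coefficients, and Jin and Tran \cite{JT} carried out a Chapman-Enskog expansion. Reichl and Gust \cite{GR,RG,GR2} obtained a model with $1{\leftrightarrow}2$, $2{\leftrightarrow}2$ and $1{\leftrightarrow}3$ collisions, which is reviewed by Reichl and Tran \cite{RT}. They computed its relaxation spectrum numerically and expanded the six frequencies to second order in the wave number $q$. That expansion is formal, and treats zero as an isolated eigenvalue of the collision operator.

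For classical hard spheres, such an expansion was justified by Ellis and Pinsky \cite{EP}; see \cite{GL} for general operators with a spectral gap. Phonons are different, because their $1{\leftrightarrow}2$ collision frequency vanishes at zero momentum \cite{Buot,HM,SK,PS,DP}. Escobedo and Tran \cite{ET} proved weighted coercivity and algebraic relaxation for a linear dispersion law, and Escobedo \cite{Es} included the condensate. Both works concern homogeneous perturbations.

Hydrodynamics without a gap has also been studied in other settings. Bouin, Kanzler and Mouhot \cite{BKM} constructed fluid modes when the collision frequency degenerates at large velocity. Branch cuts and divergent gradient expansions have been found in relaxation-time models \cite{KW,GMS}, and the role of the gap has been examined numerically for gauge and scalar theories \cite{SS}. These results do not cover soft bogolons coupled to a condensate.

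In this paper we keep the full Bogoliubov spectrum and vertices. We first prove that the six modes of \cite{RT} exist and are analytic in $q$, and we determine the order of the gap (Theorem \ref{gap}). In units of the collision rate, this gap closes in the dilute limit, where only $1{\leftrightarrow}2$ collisions remain. For these collisions, with Khalatnikov's coupling to the condensate, we prove that the modes evolve as $e^{\lambda_jt}$ with
\begin{equation}\label{main}
\lambda_j(q)=-ic_jq-D_{jj}q^2+iB_jq^3+\Gamma_jq^4\log(1/q),
\end{equation}
up to an error $O(q^2)$ uniformly in time (Theorem \ref{modes}). The coefficient $\Gamma_j>0$ is found in closed form, without inverting the collision operator. Hence no power series in $q$ can describe the modes. Finally, we show that second sound and the shear modes lie inside a continuum of spectrum, and that the hydrodynamic fields have no exponential lifetime in the strict sense (Theorem \ref{spec}). To our knowledge these three theorems are new.

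The model is described in Section 2. In Section 3 we reduce it to a $6\times6$ system. In Section 4 we state and prove the theorems and evaluate the coefficients at low temperature. The estimates on the collision operators are proved in the appendices.

\section{The model}

We set $\hbar$, $k_B$, the atomic mass and the equilibrium value of $gn$ equal to one. Here $n$ is the density and $g=4\pi a$ the coupling constant, so that $g=(4\pi)^{3/2}(na^3)^{1/2}$. The temperature $T>0$ is fixed. With $k=|\kk|$, let
\[
\epsilon=\frac{k^2}2,\quad E=\sqrt{\epsilon^2+2\epsilon},\quad {\bf v}=\nabla_\kk E,\quad
h=\frac{E}{1+\epsilon}=\frac kv,\quad \tau=\frac\epsilon E .
\]
The group speed $v$ increases from $v(0)=1$, and $v\le C(1+k)$. We also put
\[
\N=\frac1{e^{E/T}-1},\quad \M=1+\N,\quad w=\frac{\N\M}{T},\quad
\langle\chi',\chi\rangle=\int\frac{d\kk}{(2\pi)^3}\,w\,\overline{\chi'}\chi .
\]

For a perturbation $w\chi$ of the bogolon distribution, the linearized collision integrals of \cite{GR,RT} are $-wL_{12}\chi$, $-wL_{22}\chi$ and $-wL_{31}\chi$. The three operators have the quadratic forms
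\begin{align*}
\D_{12}&=\frac{4\pi g}{T}\int\frac{d\kk_1d\kk_2}{(2\pi)^6}\,\delta(E_1+E_2-E_3)\,(W^{12})^2\N_1\N_2\M_3\,|\chi_1+\chi_2-\chi_3|^2,\\
\D_{22}&=\frac{\pi g^2}{T}\int\frac{d\kk_1d\kk_2d\kk_3}{(2\pi)^9}\,\delta(E_1+E_2-E_3-E_4)\,(W^{22})^2\\
&\hspace{4cm}\times\N_1\N_2\M_3\M_4\,|\chi_1+\chi_2-\chi_3-\chi_4|^2,\\
\D_{31}&=\frac{4\pi g^2}{3T}\int\frac{d\kk_1d\kk_2d\kk_3}{(2\pi)^9}\,\delta(E_1-E_2-E_3-E_4)\,(W^{31})^2\\
&\hspace{4cm}\times\N_1\M_2\M_3\M_4\,|\chi_1-\chi_2-\chi_3-\chi_4|^2,
\end{align*}
where the last momentum is fixed by momentum conservation. In terms of the Bogoliubov factors $\su=\sqrt{(h^{-1}+1)/2}$ and $\sv=\sqrt{(h^{-1}-1)/2}$,
\[
W^{12}=\su_1\su_2\su_3-\su_1\sv_2\su_3-\sv_1\su_2\su_3+\su_1\sv_2\sv_3+\sv_1\su_2\sv_3-\sv_1\sv_2\sv_3 .
\]
Each of $W^{22}$ and $W^{31}$ is a sum of six positive products of four such factors. We only use the bounds
\begin{equation}\label{W4}
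\su_1\su_2\su_3\su_4\le W^{22}\le6\su_1\su_2\su_3\su_4,\qquad 0\le W^{31}\le6\su_1\su_2\su_3\su_4 .
\end{equation}
Below, $L$ is either $L_{12}$ or $L_{12}+L_{22}+L_{31}$, and $\D$ is its form.

The Galilean invariant coupling to the condensate is the following \cite{Kh,KD}. A bogolon moves in the Hamiltonian $E(\kk;n)+\kk\cdot{\bf u}$, where $E(\kk;n)^2=\epsilon^2+2gn\epsilon$ and ${\bf u}$ is the irrotational superfluid velocity. If $f$ is the bogolon distribution, then
\[
\partial_tn+\nabla\cdot\Big(n{\bf u}+\int\frac{d\kk}{(2\pi)^3}\kk f\Big)=0,\qquad
\partial_t{\bf u}+\nabla\Big(\frac{|{\bf u}|^2}2+gn+\int\frac{d\kk}{(2\pi)^3}f\,\partial_nE\Big)=0 .
\]
We linearize about rest, for a plane wave $e^{i{\bf q}\cdot{\bf r}}$ with $q=|{\bf q}|$. The subscript $\parallel$ denotes the component along ${\bf q}$. Write $\delta n=\rho$, $u=u_\parallel$ and $\delta f=w(\chi-\kp u-g\tau\rho)$. Since $\partial_nE=g\tau$ and $\partial_n^2E=-g^2\tau^2/E$, the vector $X=(\chi,\rho,u)$ obeys
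\begin{equation}\label{A}
\partial_tX=AX,\qquad A=-L-iqV,\qquad VX=(\vp\chi+\kp\mu+g\tau J,\;J,\;\mu).
\end{equation}
Here $L$ acts on $\chi$ only, and
\[
J=\rho_su+\langle \kp,\chi\rangle,\qquad \mu=\beta\rho+g\langle\tau,\chi\rangle,
\]
\[
\rho_n=\|\kp\|^2,\quad \rho_s=n-\rho_n,\quad \beta=g(1-g\Theta),\quad
\Theta=\int\frac{d\kk}{(2\pi)^3}\,\tau^2\Big(w+\frac\N E\Big).
\]
We will need the moments $I_1=\langle1,\epsilon\rangle$ and $I_2=\|\epsilon\|^2$. They give
\[
\rho_n=\tfrac23I_1,\quad H:=\|E\|^2=2I_1+I_2,\quad S:=\langle E,\vp\kp\rangle=\tfrac23(I_1+I_2),\quad \alpha^2:=\frac{S^2}{H\rho_n}.
\]
Since $\N/E\le w$ and $\tau^2\le\epsilon/2$, we have $\Theta\le I_1$. \emph{We assume throughout that $\rho_n<2n/3$.} Then $\beta$ and $\rho_s$ are positive, and
\[
\|X\|^2=\|\chi\|^2+\beta|\rho|^2+\rho_s|u|^2
\]
defines a Hilbert space $\mathcal H$. In this space $V$ is symmetric, because
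\begin{equation}\label{Vform}
\langle X',VX\rangle=\langle\chi',\vp\chi\rangle+\overline{J'}\mu+\overline{\mu'}J .
\end{equation}

The model of Reichl and Gust uses a simpler coupling. With $\delta f=w\chi$, the equations in Section 2 of \cite{RT} take the form \eqref{A} with $V$ replaced by
\begin{equation}\label{VRG}
V_{\rm RG}X=\big(\vp\chi+(\N/w)u,\;nu+\langle\kp,\chi\rangle,\;g\rho\big).
\end{equation}
This operator is not symmetric in $\mathcal H$. Theorem \ref{gap} covers both couplings, while Theorems \ref{modes} and \ref{spec} concern \eqref{A}.

\section{Derivation of the reduced system}

Let $P$ be the orthogonal projection onto the six conserved quantities $E$, $\kk$, $\rho$, $u$, and let $Q=1-P$. The range of $Q$ consists of functions $\chi$ alone. On functions, $P$ is the projection onto the span of $E$ and $\kk$.

We regard $\chi$ as a function of the energy $x=E$ and the direction $\omega=\kk/k$, and put $\xi=\omega_\parallel$. Let $\E$ be the average over $\omega$, and $|\chi(x)|_S^2=\E|\chi(x,\cdot)|^2$. Then
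\[
\|\chi\|^2=\int_0^\infty m(x)|\chi(x)|_S^2\,dx,\qquad m=\frac{khw}{2\pi^2}=\frac{T}{2\pi^2}+O(x).
\]
The symbol $O(x^p)$ refers to the norm $|\cdot|_S$ on $0<x\le1$. We write $\asymp$ for two-sided bounds. Constants may depend on $T$ and $g$ unless otherwise stated, but not on $q$ or $t$. We use the norms $\|\chi\|_\pm=\|k^{\pm1/2}\chi\|$ and
\[
\|\chi\|_*=\int_0^1x|\chi(x)|_S\,dx+\|{\bf 1}_{x>1}\chi\|_+,\qquad
[F]_p=\sup_{x\le1}\frac{|F(x)|_S}{x^p}+\|{\bf 1}_{x>1}F\|_- .
\]
They satisfy
\[
\|\chi\|_*\le C\|\chi\|_+,\qquad \|F\|_-\le C[F]_1,\qquad |\langle F,\chi\rangle|\le C[F]_1\|\chi\|_* .
\]
Let $\mathcal V$ be the space with norm $\|X\|+\|\chi\|_+$, and let $\mathcal J_i=(\kk\times\nabla_\kk)_i$ be the generators of rotations.

\subsection{The Collision Operator}

\begin{proposition}\label{coll}
We have $L_{12}=\nu-K$, where $\nu$ is a continuous radial function, and the following hold.

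(a) $\nu\asymp gk$, and $\nu=\nu_0x+O(x^2)$ with
\begin{equation}\label{nu0}
\nu_0=\frac g{4\pi}\int_0^\infty h^2(h+\tau)^2\,w\,dE .
\end{equation}

(b) $K$ is compact from $\|\cdot\|_+$ to $\|\cdot\|_-$, and $\D_{12}(\chi)\asymp g\|Q\chi\|_+^2$ with constants depending only on $T$.

(c) $[K\chi]_1\le C\|\chi\|_*$. Moreover, for $x\le1$,
\begin{equation}\label{cancel}
|K\chi(x)|_S\le Cx^2\Big(\|\chi\|_*+\sum_i\|\mathcal J_i\chi\|_*\Big).
\end{equation}
\end{proposition}

The proof is in Appendix A. The slope $\nu_0$ is the known Landau damping coefficient \cite{PS}, and the argument for (b) follows that of \cite{ET} for linear dispersion. The extra power of $x$ in \eqref{cancel} is what makes $\Gamma_j$ explicit.

By (b), the form of $V$ is bounded relative to $\D$. Thus $\D+iqV$ is a closed sectorial form with nonnegative real part, and it defines $A$ as the generator of a contraction semigroup \cite[Chapters VI and IX]{Kato}.

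\subsection{The Memory Matrix}

In this subsection $L=L_{12}$. Since $J=0$ on the range of $Q$, \eqref{Vform} gives $QVQ=Q\vp Q$. For ${\rm Re}\,z>0$, the Lax-Milgram theorem provides the inverse
\[
G(z)=(z+L+iqQ\vp)^{-1}:Q\mathcal V^*\to Q\mathcal V .
\]
Taking the real part of the equation for $G(z)F$, paired with $G(z)F$, gives
\begin{equation}\label{energy}
\|G(z)F\|_+\le C\|F\|_- ,
\end{equation}
uniformly in $z$ and $q$. The operator $G(z)$ is symmetric for the bilinear pairing $(F,\chi)=\langle\overline F,\chi\rangle$. Eliminating the $Q$ component, as in Mori's projection method \cite{Mori}, we obtain
\begin{equation}\label{schur}
P(z-A)^{-1}P=\big(z+iqPVP+\Sigma(z)\big)^{-1},\qquad \Sigma(z)=q^2PVQ\,G(z)\,QVP .
\end{equation}

The expansion in $q$ produces sources that do not vanish at $x=0$. For these $\|F\|_-$ is infinite, and \eqref{energy} is of no use. The next lemma replaces it. Put
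\[
d=z+\nu+iq\vp,\qquad \mathcal T\chi=K\chi+iqP(\vp\chi).
\]
Then $|d|\ge x/C$ for $x\le1$, and $[\mathcal T\chi]_1\le C\|\chi\|_*$ by Proposition \ref{coll}(c).

\begin{lemma}\label{key}
Let ${\rm Re}\,z>0$, $|z|\le1$, $q\le1$ and $F=QF$. Then $\chi=G(z)F$ satisfies
\begin{equation}\label{point}
d\,\chi=F+\mathcal T\chi,\qquad \|\chi\|_*+[\mathcal T\chi]_1\le C[F]_0,
\end{equation}
and also $[\chi]_0+\|\chi\|_{\mathcal V}\le C[F]_1$. The constants do not depend on $z$.
\end{lemma}

\begin{proof}
The identity in \eqref{point} is the equation that defines $\chi$. Let $\chi_0={\bf 1}_{x\le1}F/d$. Then $\chi_0\in\mathcal V$ and $\|\chi_0\|_*\le C[F]_0$. Since $LP=0$,
\[
(z+L+iqQ\vp)Q\chi_0=F-F',\qquad F'={\bf 1}_{x>1}F+\mathcal T\chi_0+(z+iqQ\vp)P\chi_0 .
\]
Each term of $F'$ is bounded by $C[F]_0$ in the norm $[\,\cdot\,]_1$. Hence $\chi=Q\chi_0+G(z)F'$, and \eqref{energy} gives $\|\chi\|_*\le C[F]_0$. The bound on $\mathcal T\chi$ follows.

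If $[F]_1<\infty$, division by $d$ gives $|\chi(x)|_S\le C[F]_1$ for $x\le1$. The region $x>1$ is controlled by \eqref{energy}.
\end{proof}

\section{Microscopic hydrodynamic modes}

\subsection{First Order Perturbation Theory}

Let $e_1,\dots,e_6$ be real orthonormal eigenvectors of $PVP$, with eigenvalues $c_j$. The shear modes are $e_5,e_6=k_\perp/\sqrt{\rho_n}$, where $k_\perp$ is one of the two transverse components of $\kk$. They have $c_5=c_6=0$. Reflections in the two transverse directions commute with $A$, so each shear mode decouples from all the other modes.

A longitudinal mode has the form $e=(\vartheta E+u_n\kp,\rho,u)$. It solves Landau's two-fluid equations
\begin{equation}\label{landau}
c\rho=J,\quad cu=\mu,\quad cH\vartheta=Su_n+gI_1J,\quad c\rho_nu_n=S\vartheta+\rho_n\mu,
\end{equation}
with $J=\rho_su+\rho_nu_n$ and $\mu=\beta\rho+gI_1\vartheta$.

\begin{proposition}\label{speeds}
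The longitudinal speeds can be labelled so that $c_1>1>c_2>0$, $c_3=-c_2$ and $c_4=-c_1$.
\end{proposition}

\begin{proof}
By \eqref{Vform}, $PVP$ couples the normalized pair $(E,\rho)$ to the normalized pair $(\kp,u)$ through the matrix
\[
\begin{pmatrix}\alpha+gI_1\sqrt{\rho_n/H}&gI_1\sqrt{\rho_s/H}\\ \sqrt{\beta\rho_n}&\sqrt{\beta\rho_s}\end{pmatrix}.
\]
The speeds are its singular values, with both signs. Their squares are the roots of
\[
p(y)=y^2-\Big(\alpha^2+\beta n+\frac{g(2SI_1+I_1^2)}H\Big)y+\alpha^2\beta\rho_s .
\]
Clearly $p(0)>0$. Using $gn=1$ and $\Theta\le I_1$, we find
\[
\frac{p(1)}g=\Theta(1-g\rho_s\alpha^2)-\frac{(S+I_1)^2}H\le I_1-\frac{(5I_1+2I_2)^2}{9(2I_1+I_2)}\le-\frac7{18}I_1<0 .
\]
Thus one root lies in $(0,1)$ and the other in $(1,\infty)$.
\end{proof}

The sources for the next order are $s_j=QVe_j=(V-c_j)e_j$. They contain spherical harmonics of degree at most two, and $s_j=x\sigma_j(\omega)+O(x^2)$, where
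\begin{equation}\label{sigma}
\sigma_j=(\xi-c_j)(\vartheta+u_n\xi)+\mu\xi+\tfrac12gJ\quad(j\le4),\qquad
\sigma_j=\frac{\xi\,\omega_\perp}{\sqrt{\rho_n}}\quad(j=5,6).
\end{equation}
No $\sigma_j$ vanishes identically. Indeed, for $j\le4$ this would force $u_n=0$ and $\mu=-\vartheta$. The last equation of \eqref{landau} and $S>\rho_n$ would give $\vartheta=\mu=0$. Then $J=0$ by \eqref{sigma}, and $e_j=0$ by \eqref{landau}.

\subsection{Convergence for the Full Collision Operator}

\begin{theorem}\label{gap}
Let $L=L_{12}+L_{22}+L_{31}$ and $0<g\le1$. The kernel of $L$ on functions is spanned by $E$ and $\kk$. The bottom $\gamma$ of the rest of its spectrum satisfies
\begin{equation}\label{g32}
C^{-1}g^{3/2}\le\gamma\le Cg^{3/2},
\end{equation}
where $C$ depends only on $T$. For either coupling, $V$ or $V_{\rm RG}$, and for small $q$, the spectrum of $A$ near zero consists of six eigenvalues, counted with multiplicity. Each is given by a convergent power series in $q$.
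\end{theorem}

\begin{proof}
The statement on the kernel and the bounds \eqref{g32} are proved in Appendix B. Thus zero is an isolated semisimple eigenvalue of $L$ in $\mathcal H$, of multiplicity six. Both couplings are form-bounded relative to $\D$, so $A$ is a holomorphic family of type (B) near $q=0$ \cite[VII.4]{Kato}. Such an eigenvalue splits into holomorphic branches whenever the first-order matrix has simple eigenvalues \cite[II.2.3 and VII.1.3]{Kato}.

We apply this in each reflection sector. For the shear sectors there is nothing to check. For $V$, the longitudinal eigenvalues are simple by Proposition \ref{speeds}. For $V_{\rm RG}$ they solve
\[
(c^2-\alpha^2)(c^2-gn)=\frac{gSU}H,\qquad U=\int\frac{d\kk}{(2\pi)^3}E\N .
\]
The right side is positive, so the two roots $c^2$ are distinct. An integration by parts gives $S=(2\pi)^{-3}\int\N(E+kv/3)\,d\kk>U$. Hence $Sn>\rho_nU$, and both roots are positive.
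\end{proof}

The argument for $V_{\rm RG}$ uses only $n>\rho_n$. It therefore also applies when the unit of energy is $g$ times the condensate density, as in \cite{RT}.

At fixed $\kk$, the $1{\leftrightarrow}2$ rate is of order $g$ and the other rates are of order $g^2$. On the collision time scale $1/g$, the gap is thus only of order $g^{1/2}\asymp(na^3)^{1/4}$. Appendix B also shows its origin: the vertex $W^{22}$ does not vanish when one bogolon is soft. The complete four-phonon amplitude contains further terms, of second order in the cubic vertex, which the model omits \cite{Kh,KCS}. For both reasons we now turn to the leading operator, and take $L=L_{12}$ in the rest of this section.

\subsection{Second, Third and Fourth Order Perturbation Theory}

By Proposition \ref{coll}(b), the equation $L\psi_j=s_j$ has a unique solution with $P\psi_j=0$ and $\|\psi_j\|_+<\infty$. It is real and of degree at most two. From $\nu\psi_j=s_j+K\psi_j$ and \eqref{cancel} we obtain
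\begin{equation}\label{soft}
\psi_j=\frac{\sigma_j}{\nu_0}+O(x).
\end{equation}
In particular $\psi_j\in\mathcal V$. The following quantities are therefore finite:
\begin{align}
D_{ij}&=\langle s_i,\psi_j\rangle,\qquad
B_j=\langle\psi_j,(\vp-c_j)\psi_j\rangle+\sum_{i:\,c_i\ne c_j}\frac{D_{ij}^2}{c_j-c_i},\nonumber\\
\Gamma_j&=\frac{T}{2\pi^2\nu_0^3}\,\E\big[(\xi-c_j)^2\sigma_j^2\big],\label{Gamma}\\
\Pi_j&=|e_j\rangle\langle e_j|-iq\sum_{i:\,c_i\ne c_j}\frac{D_{ij}}{c_j-c_i}\big(|e_i\rangle\langle e_j|+|e_j\rangle\langle e_i|\big).\nonumber
\end{align}
Since $\sigma_j\ne0$, both $D_{jj}=\D_{12}(\psi_j)$ and $\Gamma_j$ are strictly positive.

\begin{theorem}\label{modes}
Let $L=L_{12}$, and let $\lambda_j$ be given by \eqref{main}. For all small $q>0$ and all $t\ge0$,
\begin{equation}\label{unif}
\Big\|Pe^{tA}P-\sum_{j=1}^6e^{\lambda_jt}\,\Pi_j\Big\|\le Cq^2,\qquad \|Pe^{tA}Q\|\le Cq .
\end{equation}
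In particular, $\langle e_j,e^{tA}e_j\rangle=e^{\lambda_jt}+O(q^2)$ uniformly in $t$. Any other exponent with this last property equals $\lambda_j+O(q^4)$, so the logarithm cannot be removed.
\end{theorem}

\begin{proof}
\emph{Step 1: expansion of the memory matrix.} Fix $j$ and put
\[
z_j=-ic_jq+q^2,\qquad G=G(z_j),\qquad Y=z_j+iqQ\vp .
\]
By Lemma \ref{key}, $\|Gs_j\|_{\mathcal V}\le C$. Since $LGs_j=s_j-YGs_j$,
\begin{equation}\label{offdiag}
q^{-2}\Sigma_{ij}(z_j)=(s_i,Gs_j)=D_{ij}-(Y\psi_i,Gs_j)=D_{ij}+O(q).
\end{equation}
For $i=j$, write $Y\psi_j=iq\phi$, where $\phi=(Q\vp-c_j-iq)\psi_j$. Inserting $Gs_j=\psi_j-iqG\phi$ gives
\begin{equation}\label{diag}
(s_j,Gs_j)=D_{jj}-iq(\phi,\psi_j)-q^2(\phi,G\phi).
\end{equation}

Let $\zeta=\xi-c_j-iq$. By \eqref{soft}, $[\phi]_0\le C$ and $\phi=\zeta\sigma_j/\nu_0+O(x)$. Lemma \ref{key} then shows that $G\phi=\phi/d+O(1)$ for $x\le1$, and that the region $x>1$ contributes $O(1)$ to $(\phi,G\phi)$.

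Next, $d=\nu_0x+iq\zeta+O(x^2)$ uniformly in $\omega$. Both $d$ and $\nu_0x+iq\zeta$ have real part at least $x/C$, so their reciprocals differ by $O(1)$. Consequently
\[
(\phi,G\phi)=\frac{T}{2\pi^2\nu_0^2}\,\E\Big[\zeta^2\sigma_j^2\int_0^1\frac{dx}{\nu_0x+iq\zeta}\Big]+O(1).
\]
The integral equals $\nu_0^{-1}\log(1/q)+O(1+|\log|\zeta||)$, and $\zeta^2\log|\zeta|$ is bounded. Thus $(\phi,G\phi)=\Gamma_j\log(1/q)+O(1)$, and \eqref{diag} becomes
\begin{equation}\label{Sjj}
\Sigma_{jj}(z_j)=q^2D_{jj}-iq^3\langle\psi_j,(\vp-c_j)\psi_j\rangle-\Gamma_jq^4\log(1/q)+O(q^4).
\end{equation}

\emph{Step 2: a $6\times6$ generator.} Define $\mathsf M_{ij}=-ic_jq\,\delta_{ij}-\Sigma_{ij}(z_j)$. The shear entries decouple. On the longitudinal block, $\mathsf M/(-iq)$ is a perturbation $-iqD+O(q^2)$ of a diagonal matrix with simple eigenvalues. Second-order matrix perturbation theory, with \eqref{offdiag} and \eqref{Sjj}, shows that $\mathsf M$ has eigenvalues $\lambda_j+O(q^4)$ and eigenprojections $\Pi_j+O(q^2)$.

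Since $D_{jj}>0$ and $q^4te^{-q^2t/C}\le Cq^2$, it follows that
\begin{equation}\label{M}
\|e^{t\mathsf M}\|\le Ce^{-q^2t/C},\qquad \Big\|e^{t\mathsf M}-\sum_je^{\lambda_jt}\Pi_j\Big\|\le Cq^2 .
\end{equation}

\emph{Step 3: comparison with the kinetic evolution.} Define a linear map $\mathcal X$ on the range of $P$ by $\mathcal Xe_j=e_j-iqG(z_j)s_j$. Then $P\mathcal X=P$ and $\|Q\mathcal X\|\le Cq$. By the definition of $G$,
\[
(z_j-A)\mathcal Xe_j=q^2e_j+\sum_i\Sigma_{ij}(z_j)e_i .
\]
We replace each $e_i$ on the right by $\mathcal Xe_i-Q\mathcal Xe_i$. This gives $A\mathcal X=\mathcal X\mathsf M+\mathcal Y$, with $P\mathcal Y=0$ and $\|\mathcal Y\|\le Cq^3$. By Duhamel's formula,
\begin{equation}\label{duh}
e^{tA}\mathcal X=\mathcal Xe^{t\mathsf M}+\int_0^te^{(t-s)A}\,\mathcal Y\,e^{s\mathsf M}\,ds .
\end{equation}
Since $e^{tA}$ is a contraction, the integral is $O(q)$ by \eqref{M}. Hence $\|Qe^{tA}P\|\le Cq$. The adjoint of $A$ is its complex conjugate, so also $\|Pe^{tA}Q\|\le Cq$.

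Now apply $P$ to \eqref{duh} and use this last bound. The integral becomes $O(q\cdot q^3\cdot q^{-2})$, and $Pe^{tA}\mathcal X=Pe^{tA}P+O(q^2)$. Thus $Pe^{tA}P=e^{t\mathsf M}+O(q^2)$, which together with \eqref{M} proves \eqref{unif}.

Finally, let $\lambda'$ be another exponent with the stated property. Then $|e^{(\lambda'-\lambda_j)t}-1|\le Cq^2$ for all $0\le t\le q^{-2}$. By continuity in $t$, this forces $|\lambda'-\lambda_j|\le Cq^4$.
\end{proof}

\subsection{The Spectrum and the Behavior at Long Times}

\begin{theorem}\label{spec}
Let $L=L_{12}$. There is $\eta_0>0$ such that the following hold for all small $q>0$.

(a) The spectrum of $A$ contains the half strip $\{{\rm Re}\,z\le0,\ |{\rm Im}\,z|\le q\}$. The second sound and shear exponents $\lambda_2,\lambda_3,\lambda_5,\lambda_6$ lie in its interior.

(b) For $j=1,4$, the disc $|z+ic_jq|\le\eta_0q$ contains exactly one point of the spectrum. It is a simple eigenvalue, equal to $\lambda_j+O(q^4)$.

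(c) The hydrodynamic fields do not decay exponentially. More precisely,
\[
\int_0^\infty t^3\,\|Pe^{tA}P\|\,dt=\infty .
\]
\end{theorem}

\begin{proof}
(a) Fix $\kk_0\ne0$ and let $z_0=-\nu(\kk_0)-iq\vp(\kk_0)$. Let $\chi_n$ be normalized indicator functions of balls shrinking to $\kk_0$. They tend weakly to zero in $\mathcal V$. Since $K$ is compact, $(z_0-A)(\chi_n,0,0)\to0$ in $\mathcal V^*$.

If $z_0$ were in the resolvent set, the resolvent identity would make $(z_0-A)^{-1}$ bounded from $\mathcal V^*$ to $\mathcal V$, a contradiction. These points $z_0$ fill the half strip up to closure, because $\nu$ takes every positive value and $v\ge1$. The last assertion follows from $|c_2|<1$ and $D_{jj}>0$.

(b) Take $j=1$; the case $j=4$ follows by reflection. We first show that $\|G(z_1)\|\le C/q$ on $Q\mathcal H$. Let $\chi=G(z_1)F$, so that $\|\chi\|_+^2\le C\|F\|\|\chi\|$. Choose $x_1\le1$ such that $v\le(1+c_1)/2$ for $x\le x_1$. In that region $|d|\ge(q+x)/C$, and so the identity in \eqref{point} gives
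\[
|\chi(x)|_S\le Cq^{-1}|F(x)|_S+C\|\chi\|_+ .
\]
Hence $\|\chi\|\le C\|F\|/q+C(\|F\|\|\chi\|)^{1/2}$, which proves the bound.

For small $\eta_0$, the Neumann series $G(z)=(1+(z-z_1)G(z_1))^{-1}G(z_1)$ now continues $G$ to the disc, with $\|G(z)s_i\|\le C$. The resolvent identity gives $\Sigma(z)-\Sigma(z_1)=O(q^2|z-z_1|)$.

In the disc, the spectrum of $A$ consists of the zeros of $\det(z+iqPVP+\Sigma(z))$, with multiplicity. The five diagonal entries with $i\ne1$ have modulus at least $q/C$. Eliminating them leaves the equation
\[
z+ic_1q+\Sigma_{11}(z)-\sum_{i\ne1}\frac{q^4D_{1i}^2}{z+ic_iq}+O(q^4)=0 .
\]
By Rouch\'e's theorem it has exactly one root, which lies within $O(q^2)$ of $z_1$. By \eqref{Sjj}, this root is $\lambda_1+O(q^4)$.

(c) Suppose that the integral is finite. Then $P(z-A)^{-1}P$ and its first three derivatives are bounded for ${\rm Re}\,z>0$. By \eqref{schur} and \eqref{energy}, its inverse is bounded when also $|z|\le1$. Differentiating the inverse shows that $\Sigma'''$ is bounded there. We show that this fails at $z=-iq+\eta$ as $\eta\downarrow0$.

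Take the pure superflow $e=(0,0,1)$. Its source is isotropic:
\[
s=QVe=g\rho_s\Big(\tau-\frac{I_1}HE\Big)=x\sigma+O(x^2),\qquad \sigma=\frac{g\rho_sI_2}{2H}>0 .
\]
Let $G=G(z)$ and $\chi=Gs$. Then
\begin{equation}\label{third}
\langle e,\Sigma'''(z)e\rangle=-6q^2(G\chi,G\chi).
\end{equation}

Rotations commute with $L$ and $Q$. Differentiating the equation for $\chi$ along a rotation gives $\mathcal J_i\chi=-iqGQ[(\mathcal J_i\vp)\chi]$. Difference quotients justify this step, because each component of ${\bf v}$ is bounded from $\mathcal V$ to $\mathcal V^*$. Two applications of Lemma \ref{key} give first $[\chi]_0+\|\chi\|_{\mathcal V}\le C$ and then $\|\mathcal J_i\chi\|_*\le C$.

By \eqref{cancel}, $K\chi=O(x^2)$. Therefore \eqref{point} reads
\[
d\,\chi=x\Phi(\xi)+O(x^2),\qquad \Phi=\sigma+iq(p_0+p_1\xi),
\]
where $p_0,p_1$ come from $P(\vp\chi)$ and are bounded uniformly in $\eta$ and $q$. We fix $q$ so small that $|\Phi(1)|\ge\sigma/2$, and from now on allow constants to depend on $q$.

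Lemma \ref{key} with $F=\chi$ yields $\|G\chi\|_*\le C$ and
\[
G\chi=\frac{x\Phi}{d^2}+O(1),\qquad d=\eta+\nu+iq(v\xi-1).
\]
For $p>1$ we have $\E|d|^{-p}\le Cx^{1-p}$. In particular $|x\Phi/d^2|_S\le Cx^{-1/2}$, which is integrable. Hence
\[
(G\chi,G\chi)=\int_0^1m\,x^2\,\E\big[\Phi^2d^{-4}\big]\,dx+O(1).
\]
We integrate by parts in $\xi$, using $\partial_\xi d=iqv$. The boundary term at $\xi=-1$ is bounded, and the remaining integral is $O(x^{-2})$. Thus
\[
\E\big[\Phi^2d^{-4}\big]=\frac{i\,\Phi(1)^2}{6qv\,d(1)^3}+O(x^{-2}),\qquad d(1)=\eta+\nu_0x+O(x^2).
\]
Inserting this in \eqref{third}, we obtain
\[
\langle e,\Sigma'''(-iq+\eta)e\rangle=-\frac{iqT\,\Phi(1)^2}{2\pi^2\nu_0^3}\log\frac1\eta+O(1).
\]
This is unbounded as $\eta\downarrow0$, which is the desired contradiction.
\end{proof}

\subsection{The Coefficients at Very Low Temperature}

For the shear modes, $\E[\xi^4\omega_\perp^2]=1/35$. So \eqref{Gamma} gives, at every temperature,
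\[
\Gamma_5=\Gamma_6=\frac{T}{70\pi^2\rho_n\nu_0^3}.
\]
The integral \eqref{nu0} behaves as $3\pi^3gT^4/20$ for $T\ll1$ and as $3gT/16$ for $T\gg1$. These are the damping coefficients of Hohenberg and Martin \cite{HM} and of Sz\'epfalusy and Kondor \cite{SK}, doubled because $\nu$ is a rate for occupation numbers. This checks the normalization.

Now let $T\to0$ at fixed $g$. Then $S\simeq\rho_n\simeq2\pi^2T^4/45$ and $H\simeq3\rho_n$. We solve \eqref{landau} to leading order.

For second sound, $c_2\simeq1/\sqrt3$, $\vartheta\simeq c_2u_n$ and $u_n^2\simeq1/(2\rho_n)$, while $\mu$ and $gJ$ are negligible. Hence $\sigma_2\simeq u_n(\xi^2-\frac13)$.

For first sound, $c_1\simeq1$, $gJ\simeq\mu$, $\mu^2\simeq g/2$, $\vartheta\simeq5\mu/4$ and $u_n\simeq9\mu/4$. Hence $\sigma_1\simeq\frac94\mu(\xi^2-\frac13)$.

Using $\E[(\xi-c)^2(\xi^2-\frac13)^2]=(44+84c^2)/945$, we arrive at
\[
\Gamma_5\simeq\frac{2000}{21\pi^{13}g^3T^{15}},\qquad \Gamma_2\simeq\frac43\,\Gamma_5,\qquad \Gamma_1\simeq12\,\frac{\rho_n}{n}\,\Gamma_5 .
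\]
For every mode, the logarithmic term lowers the decay rate.

\section{Conclusions}

In the model of Reichl and Gust, the six hydrodynamic modes are true eigenvalues and their expansions converge. This rests on a gap that closes, relative to the collision rate, as the gas becomes more dilute. With the leading collision operator and the Galilean invariant coupling, the expansion is regular through order $q^3$ and then acquires the term $\Gamma_jq^4\log(1/q)$. The six damped exponentials describe the hydrodynamic fields to accuracy $q^2$ at all times. However, only first sound remains an isolated eigenvalue, and soft bogolons eventually prevent exponential decay.

Several questions remain open. We have not excluded eigenvalues embedded in the half strip of Theorem \ref{spec}(a). The singularity found in part (c) suggests a tail $t^{-4}$ oscillating at the Bogoliubov frequency, but we have proved only the divergence stated there. Our constants are not uniform as $T\to0$, and we make no comparison with experiment.

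All statements concern the kinetic equations, which describe bogolons with $k\gg q$. As $g\to0$, one sound speed approaches the Bogoliubov speed. Higher-order corrections to $E$ could therefore move that mode across the threshold in Theorem \ref{spec}.

\section{Appendix A}

We prove Proposition \ref{coll}. Here $\epsilon$, $k$, $h$ and $\tau$ are regarded as functions of the energy, and $\hat x=\min(x,1)$.

\emph{The collision measure.} We have $\epsilon(x)=\sqrt{1+x^2}-1$ and $\tau=\epsilon/x$. Both $k$ and $\tau$ are increasing, strictly concave on $(0,\infty)$, and vanish at zero. So every pair of energies $x,y>0$ determines a nondegenerate triangle $\kk_1+\kk_2=\kk_3$ with energies $x$, $y$, $x+y$.

Substituting $\su\pm\sv=\tau^{\mp1/2}$ in $W^{12}$ gives
\[
W^{12}=\tfrac14\sqrt{\tau_1\tau_2\tau_3}\,(3+\varrho),\qquad
\varrho(x,y)=\frac{\tau(x)+\tau(y)-\tau(x+y)}{\tau(x)\tau(y)\tau(x+y)}\ge0 .
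\]
The function $\tau$ is odd and real analytic, so the numerator is divisible by $xy(x+y)$. Hence $\varrho$ is smooth on the closed quadrant. For $y\ge1$ we use
\[
\varrho=\frac1{\tau(y)\tau(x+y)}\Big(1-\frac x{\tau(x)}\int_0^1\tau'(y+sx)\,ds\Big).
\]
It follows that $\varrho$ is bounded on the quadrant and Lipschitz on $[0,1]\times[0,\infty)$. Since $2\tau'=(1-\tau^2)^2/(1+\tau^2)$ and $h=2\tau/(1+\tau^2)$, we also get $3+\varrho(0,y)=2(1+h/\tau)$.

Let $dR$ be the normalized Haar measure on the orientations of the triangle. Then $d\kk_1d\kk_2=8\pi^2k_1k_2k_3\,dk_1dk_2dk_3\,dR$ and $k\,dk=h\,dE$. Therefore
\[
\D_{12}(\chi)=\int_0^\infty\!\!\int_0^\infty \W(x,y)\int|\chi_1+\chi_2-\chi_3|^2\,dR\,dx\,dy,
\]
\[
\W=\frac{g(3+\varrho)^2}{32\pi^3T}\,b(x)b(y)b(x+y),\qquad b(x)=\frac{\tau h}{2\sinh(x/2T)}\asymp\hat x\,e^{-x/2T}.
\]

Expand the square. By the Funk-Hecke formula, on spherical harmonics of degree $\ell$ we obtain
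\[
m\nu=2\int_0^\infty\W(x,y)\,dy+\int_0^x\W(y,x-y)\,dy,\qquad
mK\chi=\int_0^\infty\kappa_\ell(x,y)\chi(y)\,dy .
\]
The kernel $\kappa_\ell$ is symmetric, and for $x<y$ it is
\begin{equation}\label{kappa}
\kappa_\ell=2\W(x,y-x)P_\ell(\cos\theta')-2\W(x,y)P_\ell(\cos\theta).
\end{equation}
Here $P_\ell$ is the Legendre polynomial, and the angles $\theta,\theta'\in(0,\pi/2]$ are given by
\[
\cos\theta=\frac{\epsilon(x+y)-\epsilon(x)-\epsilon(y)}{k(x)k(y)},\qquad
\cos\theta'=\frac{\epsilon(x)+\epsilon(y)-\epsilon(y-x)}{k(x)k(y)} .
\]
The bounds on $b$ and $\varrho$ give
\begin{equation}\label{kbound}
m\nu\asymp g\,xe^{-x/T},\qquad |\kappa_\ell(x,y)|\le Cg\,\hat x\hat y\,e^{-\max(x,y)/T}.
\end{equation}

\emph{Proof of (a).} Since $m\asymp(k/\hat x)e^{-x/T}$, \eqref{kbound} gives $\nu\asymp gk$. We have $b(x)=Tx/2+O(x^2)$ and $|b'(y)|\le Ce^{-y/2T}$. Hence, for $x\le1$,
\begin{equation}\label{W0}
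\W(x,y)=x\W_0(y)+O(x^2\hat ye^{-y/T}),\qquad \W_0=\frac{gT}{16\pi^3}h^2(h+\tau)^2w .
\end{equation}
The same expansion holds for $\W(x,y-x)$ when $y>x$. Thus $\nu_0=2m(0)^{-1}\int\W_0\,dy$, which is \eqref{nu0}.

\emph{Proof of (b).} By \eqref{kbound}, the squared Hilbert-Schmidt norm of $\nu^{-1/2}K\nu^{-1/2}$ in degree $\ell$ is an integral dominated by
\[
C\iint\frac{\hat x^2\hat y^2}{xy}\,e^{-|x-y|/T}\,dx\,dy<\infty .
\]
It tends to zero as $\ell\to\infty$ by dominated convergence, since $P_\ell(\cos\theta)\to0$ for $0<\theta<\pi$. So $\nu^{-1/2}K\nu^{-1/2}$ is compact. It does not depend on $g$.

To find the kernel of $\D_{12}$, it suffices to consider $\chi=f(x)Y(\omega)$ with $Y$ of degree $\ell$. The rotations of $Y$ span all harmonics of that degree. So, for almost every triangle and every such harmonic,
\[
f(x)Y(\omega_1)+f(y)Y(\omega_2)=f(x+y)Y(\omega_3).
\]
For $\ell=0$ this is Cauchy's equation, and $f$ is a multiple of $E$. For $\ell=1$, the only linear relation among the $\omega_i$ is momentum conservation, so $f$ is a multiple of $k$. For $\ell\ge2$, take harmonics that restrict to $e^{ip\varphi}$ on the plane of the triangle, with $p=\ell,\ell-2,\ell-4$. No two sides are parallel, so the resulting Vandermonde determinant is nonzero and $f=0$.

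The operator $1-\nu^{-1/2}K\nu^{-1/2}$ is nonnegative and Fredholm. Hence $\D_{12}/g$ is comparable to the squared $\|\cdot\|_+$ distance from the span of $E$ and $\kk$. That distance is comparable to $\|Q\chi\|_+$, because $P$ is bounded for $\|\cdot\|_+$.

\emph{Proof of (c).} Note that $\int\hat ye^{-y/T}|\chi(y)|_S\,dy\le C\|\chi\|_*$. By \eqref{kbound}, $|K\chi(x)|_S\le Cx\|\chi\|_*$ for $x\le1$. For $x>1$, we use \eqref{kbound} on the part of $\chi$ supported in $y\le1$, and (b) on the rest. This proves the first bound.

For \eqref{cancel} it suffices to show that, for $x\le1$,
\begin{equation}\label{kcancel}
|\kappa_\ell(x,y)|\le C(1+\ell)\,x^2\hat y\,e^{-y/T}.
\end{equation}
For $y<x$, both terms of the kernel are $O(x^2y)$. Now let $y>x$. Since $\epsilon''$ is bounded and Lipschitz,
\[
|\cos\theta-\cos\theta'|=\frac1{k(x)k(y)}\Big|\int_{-x}^x(x-|s|)\big(\epsilon''(y+s)-\epsilon''(s)\big)ds\Big|\le Cx .
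\]
On $[0,2]$ we have $-k''(s)\ge s/C$, and so $k_1+k_2-k_3\ge x\hat y^2/C$. It follows that
\[
1-\cos\theta=\frac{(k_1+k_2-k_3)(k_1+k_2+k_3)}{2k_1k_2}\ge\frac{\hat y^2}C .
\]
These two bounds give $|\theta-\theta'|\le Cx/\hat y$. Bernstein's inequality for trigonometric polynomials gives $|P_\ell(\cos\theta)-P_\ell(\cos\theta')|\le\ell|\theta-\theta'|$. Finally, $\W(x,y)\le Cx\hat y^2e^{-y/T}$. Inserting these estimates and \eqref{W0} in \eqref{kappa} proves \eqref{kcancel}.

\section{Appendix B}

We prove \eqref{g32}. All constants in this appendix depend only on $T$.

In a $2{\leftrightarrow}2$ collision, the momentum $p=|\kk_1+\kk_2|$ ranges over
\[
\big[|k_1-k_2|,\,k_1+k_2\big]\cap\big[|k_3-k_4|,\,k_3+k_4\big].
\]
The same holds for $p=|\kk_1-\kk_2|$ in a $1{\leftrightarrow}3$ collision. The length $\Lambda$ of this set is at most $2\min k_i\le2\min x_i$. After integration over angles, the momentum measure is a constant times $dp\prod k_i\,dk_i$, and each direction $\omega_i$ is uniformly distributed.

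We have $h\su^2\in[\frac12,1]$. By \eqref{W4}, the density of the $2{\leftrightarrow}2$ collision measure on the energy shell is therefore comparable to
\begin{equation}\label{dens}
g^2\Lambda\prod_{i=1}^4\frac1{\sinh(x_i/2T)} .
\end{equation}
The $1{\leftrightarrow}3$ density is at most a constant times this expression.

\emph{Upper bound.} Fix one energy $x$ and order the others as $y_1\le y_2\le y_3$. Energy conservation gives $y_3\ge\max(y_2,x/3)$. By \eqref{dens}, the marginal density of $x$ is at most
\[
\frac{Cg^2}x\iint_{0<y_1<y_2}\frac{\min(x,y_1)}{y_1y_2\max(x,y_2)}\,dy_1dy_2=\frac{3Cg^2}x .
\]
Thus $\D_{22}+\D_{31}\le Cg^2\int|\chi|_S^2\,dx/x$. In particular $\D$ is densely defined. It is closed on its maximal domain by Fatou's lemma, and it vanishes on $E$ and $\kk$.

For $0<\eta\le1$, the function $\chi={\bf 1}_{\eta<x<2\eta}P_2(\xi)$ is orthogonal to $E$ and $\kk$. Its Rayleigh quotient is at most $C(g\eta+g^2/\eta)$. Taking $\eta=\sqrt g$ gives $\gamma\le Cg^{3/2}$.

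\emph{Lower bound.} Keep only the $2{\leftrightarrow}2$ collisions with $x_1\le\eta$ and $x_3,x_4\in[2\eta,3\eta]$. Then $x_2\in[3\eta,6\eta]$. Subadditivity of $k(\cdot)$ gives
\[
k_3+k_4\ge k_2,\qquad k_2-k_1\ge k(x_2-x_1)\ge k(|x_3-x_4|)\ge|k_3-k_4| .
\]
So $k_1\le\Lambda\le2k_1$, and \eqref{dens} is comparable to $g^2\eta^{-3}$ on this set. We integrate over it the inequality
\[
|\chi_1|^2\le4\big(|\chi_1+\chi_2-\chi_3-\chi_4|^2+|\chi_2|^2+|\chi_3|^2+|\chi_4|^2\big).
\]
The result is
\[
\int_0^\eta|\chi|_S^2\,dx\le\frac{C\eta}{g^2}\,\D_{22}(\chi)+C\int_{2\eta}^{6\eta}|\chi|_S^2\,dx .
\]
If $P\chi=0$, Proposition \ref{coll}(b) gives $\|{\bf 1}_{x>\eta}\chi\|^2\le C(g\eta)^{-1}\D_{12}(\chi)$. With $\eta=\sqrt g$, we conclude that $\|\chi\|^2\le Cg^{-3/2}\D(\chi)$. This identifies the kernel and proves the lower bound.

\end{document}
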